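\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
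\newcommand{\cU}{\mathcal U}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\ul}{\underline}
\newcommand{\ua}{\underline{\mathfrak a}}
\newcommand{\ub}{\underline{\mathfrak b}}
\newcommand{\uX}{\underline X}
\newcommand{\uY}{\underline Y}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Realizations over arbitrary algebras]
{Realizations of non-commutative rational functions around a matrix centre:
the sharp finiteness condition and exact domains over arbitrary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Porat and Vinnikov proved that a minimal realization of a non-commutative (nc)
rational function, centred at a matrix point, evaluates the function on its
domain over every stably finite algebra. We find the sharp form of both the
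hypothesis and the conclusion. Minimal realizations evaluate all expressions of
inversion height at most $h$ over an algebra if and only if one-sided inverses
of $h\times h$ matrices over it are two-sided. This refines Cohn's theorem on
rational identities. Over an arbitrary algebra, with no finiteness assumption,
we determine the domain of a function and the set of values of its expressions
from any one minimal realization. As an application, the domain of a function
equals the invertibility set of its minimal pencil for operators affiliated with
a tracial von Neumann algebra. Over a von Neumann algebra itself, this equality
holds for all functions exactly when the algebra is the direct sum of an abelian
and a finite dimensional one.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Non-commutative (nc) rational functions are the elements of the free skew field
\cite{Am,Co06}. Each of them is represented by many rational expressions, and
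these have different domains. Realization theory replaces the whole family of
expressions by one linear pencil. For functions regular at a scalar point the
theory comes from automata and from system theory \cite{BR,BGM}. General
functions were treated by Cohn and Reutenauer \cite{CR}, by Vol\v{c}i\v{c}
\cite{V18}, and by Porat and Vinnikov \cite{PV1,PV2}. In free probability the
variables are operators \cite{HMS,MSY}, so one needs to know how the pencil and
the expressions are related over a general algebra $\cA$.

The basic result is the following. For a realization $\cR$ centred at a tuple of
$s\times s$ matrices, let $Inv^{\cA}(\cR)$ be the set of $\ua\in\cA^d$ such that
the pencil of $\cR$ is invertible at $I_s\otimes\ua$. Let $dom^{\cA}(\fR)$ be
the union of the $\cA$-domains of the expressions representing $\fR$.

\begin{introthm}[{\cite[Corollary 2.18, Theorem 3.3]{PV1}}]\label{I1}
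A nc rational function $\fR$ has, at each centre $\uY\in dom_s(\fR)$, a minimal
nc Fornasini--Marchesini realization $\cR$, unique up to similarity. If $\cA$ is
stably finite and $R\in\fR$, then
\begin{equation}\tag{$*$}\label{star}
dom^{\cA}(R)\subseteq Inv^{\cA}(\cR)\quad\text{and}\quad
\cR^{\cA}(I_s\otimes\ua)=I_s\otimes R^{\cA}(\ua)\ \text{ on }dom^{\cA}(R).
\end{equation}
\end{introthm}

This contains Cohn's theorem that rational identities hold in stably finite
algebras \cite[Theorem 7.3.2]{Co95}; see also \cite{HMS}. In the sequel
\cite{PV2} it is shown that $dom^{\cA}(\fR)=Inv^{\cA}(\cR)$ when $\cA$ is a full
matrix algebra, extending \cite{V17}. For a general stably finite algebra,
\cite{PV2} identifies $Inv^{\cA}(\cR)$ with a different set, the matrix domain,
in which inverses of matrices are allowed as single operations. The two domains
can differ. For instance, the function in \cite[Example 3.13]{V17} has no
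expression defined on its whole domain, and this gives a strict inclusion over a
large product of matrix algebras.

Two questions remain. How much finiteness does \eqref{star} require? And what is
$dom^{\cA}(\fR)$ itself? We answer both.

\medskip
\noindent\underline{An \textbf{outline} of the paper}:
Section \ref{sec1} fixes the terminology.

Section \ref{sec2} deals with expressions. An algebra is \textbf{$h$-finite} if
$PQ=I_h$ implies $QP=I_h$ for $h\times h$ matrices over it. The
\textbf{inversion height} of an expression is its largest number of nested
inversions. The pencils in the proof of Theorem \ref{I1} can be arbitrarily
large at a fixed height, and that proof uses finiteness at the size of the
pencil. It turns out that the size does not matter.

\begin{introthm}[Theorem \ref{thm:finite}]\label{I2}
An algebra $\cA$ is $h$-finite if and only if \eqref{star} holds for all
non-degenerate expressions $R$ of inversion height at most $h$, and also if and
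only if any two equivalent expressions of height at most $h$ agree over $\cA$.
If $\cA$ is $h$-finite, then \eqref{star} also holds for all non-degenerate
expressions with fewer than $2^h$ inversion signs, whatever their height.
\end{introthm}

Section \ref{sec3} deals with functions, over an algebra that is subject to no
condition. Let $\cD(\ua)$ be the algebra of values at $\ua$ of all
non-degenerate expressions. Let $\cJ(\ua)$ be its smallest ideal with a stably
finite quotient $\cE(\ua)$. When $\cA$ is stably finite, $\cJ(\ua)=0$ and
$\cD(\ua)$ is the division closure of $\ua$ in $\cA$.

\begin{introthm}[Theorem \ref{thm:domain}]\label{I3}
Let $\cR$ be any minimal realization of $\fR$, let $\cA$ be any algebra and let
$\ua\in\cA^d$. Then $\ua\in dom^{\cA}(\fR)$ if and only if the pencil of $\cR$
at $I_s\otimes\ua$ is invertible over $\cE(\ua)$. In that case the values at
$\ua$ of the expressions of $\fR$ form exactly one coset of $\cJ(\ua)$, namely
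the coset computed by $\cR$.
\end{introthm}

In Section \ref{sec4} we decide when the equality known for matrices persists
for operators. Unbounded and bounded operators behave differently.

\begin{introthm}[Theorems \ref{thm:aff} and \ref{thm:vN}]\label{I4}
The equality $dom^{\cA}(\fR)=Inv^{\cA}(\cR)$ holds for all $\fR$ when $\cA$ is
the algebra of operators affiliated with a von Neumann algebra that has a
faithful normal tracial state. For a von Neumann algebra $\cA$, it holds for all
$\fR$ if and only if $\cA$ is the direct sum of an abelian algebra and a finite
dimensional algebra.
\end{introthm}

The obstruction in the bounded case is topological. It already appears for
$2\times2$ matrices of continuous functions.

Several ingredients come from earlier work. The linearization in Subsection
\ref{ss:syn} is standard \cite{CR,HMS,HW}. Subsection \ref{ss:kal} is a variant
of the minimization in \cite{CR}, and a centre-free form of minimal realizations
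also appears in \cite{PV2}. Our key Lemma \ref{lem:free} was suggested by
Schofield's description of projective modules over universal localizations
\cite{Sc}. The induction that uses it resembles those for star height \cite{Eg}
and inversion height \cite{Re}. The proof of Theorem \ref{I3} develops the idea
of \cite[Lemma 3.9]{V17}, where a matrix is inverted after it has been multiplied
by an inverse of its value.

\section{Preliminaries}\label{sec1}

\noindent\textbf{Notations:} $\KK$ is an arbitrary field. Algebras are unital
$\KK$-algebras, the zero algebra included. Subalgebras contain the unit, and
modules are right modules. Tuples are underlined, and $e_1,e_2,\ldots$ are the
standard basis columns. As in \cite{PV1}, the letters $R,\fR,\cR$ stand for
expressions, functions and realizations.

\subsection{NC rational functions}
A \textbf{nc rational expression} is a formula built from constants and the
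variables $x_1,\ldots,x_d$ by sums, products and inverses. Its domain
$dom^{\cA}(R)$ consists of the $\ua\in\cA^d$ at which all its inverses exist, and
its value there is $R^{\cA}(\ua)$. We put $dom_n(R)=dom^{\KK^{n\times n}}(R)$ and
$dom(R)=\coprod_n dom_n(R)$, and call $R$ \textbf{non-degenerate} if
$dom(R)\neq\emptyset$. Two non-degenerate expressions are \textbf{equivalent} if
they agree on the intersection of their matrix domains. A \textbf{nc rational
function} $\fR$ is an equivalence class, and
$dom^{\cA}(\fR)=\bigcup_{R\in\fR}dom^{\cA}(R)$.

We use two standard facts \cite[Section 2]{KV}. Any two non-degenerate
expressions are defined at a common matrix point. If $R$ represents a nonzero
function, then $R^{-1}$ is non-degenerate. Thus the functions form a skew field
$\FF$, and each $R\in\fR$ is defined at $\ul x\in\FF^d$ with value $\fR$.

The \textbf{inversion forest} $G(R)$ has the inversion signs of $R$ as vertices,
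each joined to the nearest sign enclosing it. The \textbf{tree-depth} \cite{NO}
of a forest is defined recursively: $\td(\emptyset)=0$, the tree-depth of a
forest is the maximum over its components, and $\td(G)=1+\min_\nu\td(G-\nu)$ for
a tree $G$. We call $\td G(R)$ the \textbf{depth} of $R$. Deleting roots shows
that the depth is at most the inversion height. A tree with $n$ vertices has a
vertex whose deletion leaves components with at most $n/2$ vertices. Hence an
expression with fewer than $2^h$ inversion signs has depth at most $h$.

\subsection{Finiteness conditions}
An $h$-finite algebra (weakly $h$-finite, in the terminology of \cite{Co06}) has
the following cancellation property for modules $\cK$:
\begin{equation}\label{eq:cancel}
\cK\oplus\cA^j\cong\cA^j\ \text{ with }0\le j\le h\quad\Longrightarrow\quad\cK=0.
\end{equation}
An algebra is \textbf{stably finite} if it is $h$-finite for all $h$. This
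property passes to subalgebras and products. So every algebra has a smallest
ideal with stably finite quotient, which may be the whole algebra; this quotient
was studied by Malcolmson \cite{Ma}.

A subalgebra $\cD\subseteq\cA$ is \textbf{division closed} if each of its
elements that is invertible in $\cA$ is invertible in $\cD$. It is
\textbf{rationally closed} if the same is true of all square matrices over
$\cD$. The \textbf{division closure} of $\ua$ is the smallest division closed
subalgebra containing $\fa_1,\ldots,\fa_d$.

\subsection{Realizations around a matrix centre}
A \textbf{nc Fornasini--Marchesini realization} centred at
$\uY\in(\KK^{s\times s})^d$ is a formula
\begin{equation}\label{eq:FM}
\cR(\uX)=D+C\Big(I_L-\sum_{k=1}^d\bA_k(X_k-Y_k)\Big)^{-1}\sum_{k=1}^d\bB_k(X_k-Y_k).
\end{equation}
Here $L\ge0$, $D\in\KK^{s\times s}$, $C\in\KK^{s\times L}$, and
$\bA_k:\KK^{s\times s}\to\KK^{L\times L}$, $\bB_k:\KK^{s\times s}\to\KK^{L\times s}$
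are linear. The matrix being inverted is the \textbf{pencil} of $\cR$. The
formula is applied to $sm\times sm$ matrices block by block. It is applied to
tuples over $\cA^{s\times s}=\KK^{s\times s}\otimes\cA$ by tensoring all
coefficients with $\cA$, and then it is denoted by $\cR^{\cA}$. We say that $\cR$
is a \textbf{realization of $R$} if $\uY\in dom_s(R)$ and, for all $m$, $\cR$ is
defined and equal to $R$ on $dom_{sm}(R)$.

The \textbf{controllable subspace} of $\KK^L$ is spanned by the ranges of all
products $\bA_{i_1}(Z_1)\cdots\bA_{i_\ell}(Z_\ell)\bB_k(Z)$, $\ell\ge0$. The
\textbf{unobservable subspace} is the common kernel of all products
$C\bA_{i_1}(Z_1)\cdots\bA_{i_\ell}(Z_\ell)$, $\ell\ge0$. A realization of $R$ has
the least possible $L$ if and only if it is controllable and observable, that is,
these subspaces are $\KK^L$ and $0$ \cite[Theorem 2.16]{PV1}. A \textbf{minimal
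realization of $\fR$} is such a realization of some $R\in\fR$. We need the
following part of the uniqueness theorem, in which $\cA$ is arbitrary.

\begin{theorem}[{\cite[Theorem 2.13]{PV1}}]\label{thm:PV}
Let $\cR_1,\cR_2$ be controllable and observable realizations of two equivalent
expressions, with the same centre. Then for every algebra $\cA$, the formulas
$\cR_1^{\cA}$ and $\cR_2^{\cA}$ are defined on the same set and have the same values.
\end{theorem}

\section{Realizations of NC Rational Expressions}\label{sec2}

\subsection{Quotients of pencils}
A \textbf{pencil} $T:E\to F$ is an expression $T=T_0+\sum_{k=1}^dT_kx_k$, where
the $T_k$ are linear maps between finite dimensional spaces $E$ and $F$. Its
\textbf{index} is $\iota(T)=\dim E-\dim F$, and it is \textbf{square} if
$\iota(T)=0$. For $\ua\in\cA^d$ it gives the module map
\[
T(\ua)=T_0\otimes1+\sum_{k=1}^dT_k\otimes\fa_k:\ E\otimes\cA\to F\otimes\cA.
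\]
A \textbf{subpencil} is given by subspaces $W\subseteq E$, $V\subseteq F$ with
$T_kW\subseteq V$ for $0\le k\le d$. It determines a \textbf{quotient}
$E/W\to F/V$. If $T(\ua)$ is surjective, then so is every quotient at $\ua$.
\textbf{Deleting a row} means taking the quotient with $W=0$ and $V=\KK f$, for
some $f\in F$.

For the rest of this subsection we fix $h\ge1$, a nonzero $h$-finite algebra
$\cA$ and a point $\ua\in\cA^d$.

\begin{definition}
Let $0\le j\le h$. A pencil $T$ is \textbf{$j$-free} if for every quotient $T'$
of $T$, the map $T'(\ua)$ is surjective, $\iota(T')\ge0$, and
\[
\ker T'(\ua)\oplus\cA^j\cong\cA^{\iota(T')+j}.
\]
\end{definition}

A $j$-free pencil is $j'$-free for $j\le j'\le h$. The point of the next lemma is
that $j$ does not grow in part 2, however many blocks are put together.

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item[1.] Pencils with $F=0$, and the constant $1\times1$ pencil $1$, are $0$-free.
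\item[2.] If a subpencil of $T$ and the corresponding quotient are $j$-free, then
$T$ is $j$-free.
\item[3.] If $T(\ua)$ is surjective and deleting some row of $T$ gives a $j$-free
pencil, where $j<h$, then $T$ is $(j+1)$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Every quotient of such a pencil is either the pencil $1$ or has $F=0$.

2. Let $T'$ be a quotient of $T$. The image $T'_1$ in $T'$ of the given subpencil
is a quotient of that subpencil, and $T'_2=T'/T'_1$ is a quotient of the given
quotient. Both are surjective at $\ua$. By the snake lemma $T'(\ua)$ is
surjective, and there is an exact sequence
\[
0\to\cK_1\to\ker T'(\ua)\to\cK_2\to0,\qquad \cK_i=\ker T'_i(\ua).
\]
It splits because $\cK_2$ is projective. With $\iota_i=\iota(T'_i)\ge0$ we have
$\iota(T')=\iota_1+\iota_2$, and
\[
\cK_1\oplus\cK_2\oplus\cA^j\cong\cK_1\oplus\cA^j\oplus\cA^{\iota_2}
\cong\cA^{\iota_1+\iota_2+j}.
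\]

3. Let $f$ be the deleted row and let $T':E/W\to F/V$ be a quotient of $T$. Then
$T'(\ua)$ is surjective, and $T'':E/W\to F/(V+\KK f)$ is a quotient of the
$j$-free pencil. If $f\in V$, then $T'=T''$ and we are done. Otherwise
$\iota(T'')=\iota(T')+1$. Since $T'(\ua)$ is surjective, it maps
$\ker T''(\ua)$ onto $f\otimes\cA\cong\cA$, with kernel $\ker T'(\ua)$. Hence
\[
\ker T'(\ua)\oplus\cA^{j+1}\cong\ker T''(\ua)\oplus\cA^j\cong\cA^{\iota(T')+j+1}.
\]
We know that $\iota(T')\ge-1$. If equality held, \eqref{eq:cancel} would give
$\ker T'(\ua)\oplus\cA=0$, which is false. So $\iota(T')\ge0$.
\end{proof}

\subsection{Synthesis}\label{ss:syn}
To each expression $R$ we attach a square pencil $L_R$, a constant row $u$ and a
constant column $v$, as follows. Subscripts $1,2$ refer to $R_1,R_2$, and $\ell$
is a constant or a variable.
\[
\begin{array}{c|c|c|c}
R&L_R&u&v\\ \hline
\ell&\begin{bmatrix}1&-\ell\\0&1\end{bmatrix}&\begin{bmatrix}1&0\end{bmatrix}&\begin{bmatrix}0\\1\end{bmatrix}\\[10pt]
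R_1+R_2&\begin{bmatrix}L_1&0\\0&L_2\end{bmatrix}&\begin{bmatrix}u_1&u_2\end{bmatrix}&\begin{bmatrix}v_1\\v_2\end{bmatrix}\\[10pt]
R_1R_2&\begin{bmatrix}L_1&-v_1u_2\\0&L_2\end{bmatrix}&\begin{bmatrix}u_1&0\end{bmatrix}&\begin{bmatrix}0\\v_2\end{bmatrix}\\[10pt]
R_1^{-1}&\begin{bmatrix}L_1&-v_1\\u_1&0\end{bmatrix}&\begin{bmatrix}0&1\end{bmatrix}&\begin{bmatrix}0\\1\end{bmatrix}
\end{array}
\]
By induction, using a Schur complement in the last case, we have over every algebra
\begin{equation}\label{eq:lin}
\ua\in dom^{\cA}(R)\ \Longrightarrow\ L_R(\ua)\text{ is invertible and }
R^{\cA}(\ua)=uL_R(\ua)^{-1}v.
\end{equation}

\begin{theorem}\label{thm:quot}
Let $\cA$ be $h$-finite, let $R$ have depth at most $h$, and let
$\ua\in dom^{\cA}(R)$. Then every square quotient of $L_R$ is invertible at $\ua$.
\end{theorem}

\begin{proof}
We may assume $\cA\ne0$. By \eqref{eq:cancel} it suffices to show that $L_R$ is
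$h$-free.

The rows and columns of $L_R$ are indexed by the same set. For an inversion sign
$\nu$, belonging to a subexpression $R_\nu^{-1}$, let $I_\nu$ be the index set of
the block $L_{R_\nu}$. The index added by this inversion is also called $\nu$.
From that step of the construction on, the row $u$ vanishes on $I_\nu$, and new
entries enter old columns only through $u$. Therefore
\begin{equation}\label{eq:support}
\text{the columns $I_\nu$ of $L_R$ vanish outside the rows $I_\nu\cup\{\nu\}$.}
\end{equation}

Let $S$ be a set of inversion signs, none enclosing another. Let $L_{R,S}$ be
obtained from $L_R$ by removing the rows $I_\nu\cup\{\nu\}$ and the columns
$I_\nu$, for all $\nu\in S$. By \eqref{eq:support} this is a quotient of $L_R$,
so it is surjective at $\ua$. Let $G(R,S)$ be the forest $G(R)$ without $S$ and
without the signs enclosed by members of $S$. We claim that
\[
\td G(R,S)\le j\le h\quad\Longrightarrow\quad L_{R,S}\text{ is $j$-free},
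\]
for all $R$ defined at $\ua$ and all $S$. The case $S=\emptyset$ gives the
theorem. We use induction on the number of vertices of $G(R,S)$, and then on the
length of $R$.

$\bullet$ If $R$ is a constant or a variable, use parts 1 and 2 of Lemma
\ref{lem:free}.

$\bullet$ If $R=R_1+R_2$ or $R=R_1R_2$, then $L_{R,S}$ is block upper triangular.
Its diagonal blocks are $L_{R_i,S_i}$, where $S_i$ is the part of $S$ in $R_i$.
The forest $G(R,S)$ is the disjoint union of the forests $G(R_i,S_i)$. So the
induction hypothesis and part 2 of the lemma apply.

$\bullet$ If $R=R_1^{-1}$ and the outer sign is in $S$, then $L_{R,S}$ has no
rows, and part 1 applies.

$\bullet$ If $R=R_1^{-1}$ and the outer sign is not in $S$, then $G=G(R,S)$ is a
tree. Choose a vertex $\nu$ with $\td(G-\nu)\le j-1$. Let $S_\nu$ be the part of
$S$ inside $R_\nu$, and put $S'=(S\setminus S_\nu)\cup\{\nu\}$. Delete the row
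$\nu$ of $L_{R,S}$. By \eqref{eq:support}, the resulting pencil has the subpencil
$L_{R_\nu,S_\nu}$, with quotient $L_{R,S'}$. The forests $G(R_\nu,S_\nu)$ and
$G(R,S')$ are unions of components of $G-\nu$, so these two pencils are
$(j-1)$-free by induction. Parts 2 and 3 of the lemma show that $L_{R,S}$ is
$j$-free.
\end{proof}

\subsection{Kalman decomposition}\label{ss:kal}
We carry out the minimization before choosing a centre. A \textbf{system}
$\cS=(\delta,c,\Lambda,b)$ consists of $\delta\in\KK$, a square pencil
$\Lambda:E\to F$, a functional $c$ on $E$, and $b=b_0+\sum_kb_kx_k$ with
$b_k\in F$. Where $\Lambda(\ua)$ is invertible, its value is
\[
\cS(\ua)=\delta+c\,\Lambda(\ua)^{-1}b(\ua).
\]
It \textbf{realizes} $R$ if it is defined and equal to $R$ on $dom(R)$. It is
\textbf{reduced} if neither of the following exists:
\begin{enumerate}
\item[(a)] a square subpencil $(W,V)$ with $W\ne E$, together with $w\in E$ such
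that $b_k-\Lambda_kw\in V$ for $0\le k\le d$;
\item[(b)] a square subpencil $(W,V)$ with $W\neq0$ and $cW=0$.
\end{enumerate}

\begin{proposition}\label{prop:red}
For every expression $R$ there is a reduced system $\cS_R$ with the following
property. If $R$ has depth at most $h$, $\cA$ is $h$-finite and
$\ua\in dom^{\cA}(R)$, then $\cS_R$ is defined at $\ua$ and
$\cS_R(\ua)=R^{\cA}(\ua)$. In particular $\cS_R$ realizes $R$, and
$\cS_R(\ul x)=\fR$ in $\FF$ if $R\in\fR$.
\end{proposition}

\begin{proof}
Start with $(0,u,L_R,v)$. In case (a), replace the current system by
$(\delta+cw,\,c|_W,\,\Lambda|_W,\,b-\Lambda w)$. In case (b), pass to the quotient
by $(W,V)$. Each step lowers the dimension, so we reach a reduced system $\cS_R$.
The construction does not involve $\cA$ or $\ua$.

By Theorem \ref{thm:quot}, all square quotients of the initial pencil are
invertible at $\ua$. This property clearly passes to square quotients. It also
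passes to a square subpencil $(W,V)$. Indeed, a square quotient
$W/W'\to V/V'$ of it is a subpencil of $E/W'\to F/V'$ with quotient $E/W\to F/V$,
and the last two pencils are invertible at $\ua$.

So all pencils in the construction are invertible at $\ua$. Step (a) preserves
the value because $\Lambda^{-1}b=w+\Lambda^{-1}(b-\Lambda w)$, and step (b)
preserves it because $c$ factors through $E/W$. Now use \eqref{eq:lin}. The last
assertion is the case $\cA=\KK^{n\times n}$ or $\cA=\FF$.
\end{proof}

\subsection{Controllability and observability}
Let $\cS$ be a system and let $\uY\in(\KK^{s\times s})^d$ be such that
$\Lambda(\uY)$ is invertible. Put $\Xi=\Lambda(\uY)^{-1}b(\uY)$. Define a
realization $\cS_{\uY}$ centred at $\uY$, with state space $E\otimes\KK^s$, by
\begin{gather*}
D=\cS(\uY),\qquad C=c\otimes I_s,\qquad
\bA_k(Z)=-\Lambda(\uY)^{-1}(\Lambda_k\otimes Z),\\
\bB_k(Z)=\Lambda(\uY)^{-1}\big(b_k\otimes Z-(\Lambda_k\otimes Z)\Xi\big).
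\end{gather*}
Then
\begin{equation}\label{eq:centre}
\begin{split}
I-\sum_k\bA_k(X_k-Y_k)&=\Lambda(\uY)^{-1}\Lambda(\uX),\\
\sum_k\bB_k(X_k-Y_k)&=\Lambda(\uY)^{-1}\big(b(\uX)-\Lambda(\uX)\Xi\big).
\end{split}
\end{equation}
So $\cS_{\uY}$ is defined exactly where $\Lambda(\uX)$ is invertible, and its
value there is $\cS(\uX)$. The identities \eqref{eq:centre} are affine in $\uX$.
They therefore remain true for tuples over $\cA^{s\times s}$ and, after a
reordering of tensor factors, for $sm\times sm$ matrices.

\begin{lemma}\label{lem:co}
If $\cS$ is reduced, then $\cS_{\uY}$ is controllable and observable.
\end{lemma}

\begin{proof}
Recall that a subspace of $F\otimes\KK^s$ that is invariant under
$I\otimes\KK^{s\times s}$ has the form $V\otimes\KK^s$.

$\bullet$ Let $\cC$ be the controllable subspace. Consider the pencil
$\wh\Lambda=[\Lambda\ \ {-b}]:E\oplus\KK\to F$ and the subspace
\[
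\wh\cC=\{(\xi+\Xi z,\,z):\xi\in\cC,\ z\in\KK^s\}\subseteq(E\oplus\KK)\otimes\KK^s.
\]
The space $\cC$ is spanned by the spaces $\bA_k(Z)\cC$ and the ranges of the
$\bB_k(Z)$. Hence $\Lambda(\uY)\cC$ is spanned by the spaces
$(\wh\Lambda_k\otimes Z)\wh\cC$, where $k\ge1$ and $Z\in\KK^{s\times s}$. It
follows that $\Lambda(\uY)\cC=V\otimes\KK^s$ for some $V$.

We also have $\wh\Lambda(\uY)\wh\cC=\Lambda(\uY)\cC$. Subtracting the terms
$\wh\Lambda_k\otimes Y_k$ shows that $\wh\Lambda_0\otimes I_s$ maps $\wh\cC$ into
$V\otimes\KK^s$ as well. Thus $\wh\cC\subseteq\wh W\otimes\KK^s$, where
$\wh W=\bigcap_{k=0}^d\wh\Lambda_k^{-1}(V)$. In particular $\wh W$ contains a
vector $(w,1)$, so $b_k-\Lambda_kw\in V$ for all $k$.

Put $W=\wh W\cap E$. Then $\cC\subseteq W\otimes\KK^s$ and
$\Lambda(\uY)(W\otimes\KK^s)\subseteq V\otimes\KK^s=\Lambda(\uY)\cC$. So
$\cC=W\otimes\KK^s$ and the subpencil $(W,V)$ is square. Since (a) is excluded,
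$W=E$.

$\bullet$ Let $\cN$ be the unobservable subspace. We have
$\bA_k(Z)(I\otimes Z')=\bA_k(ZZ')$ and $C(I\otimes Z')=Z'C$. Hence
$\cN=W\otimes\KK^s$ for some $W$ with $cW=0$. Since $\bA_k(Z)\cN\subseteq\cN$,
the space $\Lambda(\uY)\cN$ contains $\Lambda_kW\otimes\KK^s$ for $k\ge1$. By
subtraction it contains $\Lambda_0W\otimes\KK^s$ too. So
$\Lambda(\uY)\cN=V\otimes\KK^s$ with $V=\sum_{k=0}^d\Lambda_kW$, and $(W,V)$ is a
square subpencil. Since (b) is excluded, $W=0$.
\end{proof}

\begin{proposition}\label{prop:any}
Let $\cS=(\delta,c,\Lambda,b)$ be a reduced system realizing some $R\in\fR$. Let
$\cR$ be a minimal realization of $\fR$ centred at any $\uY\in dom_s(\fR)$. Then
for every algebra $\cA$,
\[
Inv^{\cA}(\cR)=\{\ua\in\cA^d:\Lambda(\ua)\text{ is invertible}\},
\]
and $\cR^{\cA}(I_s\otimes\ua)=I_s\otimes\cS(\ua)$ on this set.
\end{proposition}

\begin{proof}
Let $\cR$ be a realization of $R'\in\fR$, and put $\cS'=\cS_{R'}$. By
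\eqref{eq:centre} and Lemma \ref{lem:co}, $\cS'_{\uY}$ is a controllable and
observable realization of $R'$. Theorem \ref{thm:PV} and \eqref{eq:centre} now
give the assertion for $\cS'$ in place of $\cS$.

Choose $\ul Z\in dom(R)\cap dom(R')$. Then $\cS_{\ul Z}$ and $\cS'_{\ul Z}$ are
controllable and observable realizations of $R$ and $R'$. By the same two
results, $\cS$ and $\cS'$ are defined at the same points of $\cA^d$ and have the
same values there.
\end{proof}

\subsection{Example}\label{ss:ex}
Let $H^{(0)}=\left[\begin{smallmatrix}M&p\\q&\gamma\end{smallmatrix}\right]$ be a
matrix of polynomials, with $M$ of size $h\times h$ and $\gamma$ of size
$1\times1$. Gaussian elimination gives the expressions
\[
H^{(k)}_{ij}=H^{(k-1)}_{ij}-H^{(k-1)}_{ik}\big(H^{(k-1)}_{kk}\big)^{-1}H^{(k-1)}_{kj},
\qquad k<i,j\le h+1.
\]
Write $\sigma(M,p,q,\gamma)$ for $H^{(h)}_{h+1,h+1}$. It has height $h$ and
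$(4^h-1)/3$ inversion signs. Over any algebra, it is defined at each point where
$M=I_h$. Wherever it is defined, $M$ is invertible and its value is
$\gamma-qM^{-1}p$.

Let $P$ be an $h\times h$ matrix of distinct variables. Let $Q$ be either $I_h$
or a matrix of further distinct variables. The expression
\[
R_h=\sigma(PQ,\,e_1,\,-e_1^TQ,\,0)
\]
is non-degenerate. It represents $\fR_h=(P^{-1})_{11}$ and is realized by the
system $(0,e_1^T,P,e_1)$. This system is reduced. Indeed, the coefficients of $P$
map any nonzero vector to a spanning set, so the only square subpencils are $0$
and $P$. Case (a) fails because $e_1-Pw$ has nonzero constant term, and case (b)
fails because $e_1^T\ne0$. By Proposition \ref{prop:any}, every minimal
realization $\cR$ of $\fR_h$ satisfies
\begin{equation}\label{eq:generic}
Inv^{\cA}(\cR)=\{\ua:P(\ua)\text{ is invertible}\}.
\end{equation}

\subsection{The sharp form of Cohn's theorem}
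In the next theorem the number of variables is arbitrary, and $\cR$ ranges over
all minimal realizations, at all centres, of the function represented by $R$.

\begin{theorem}\label{thm:finite}
Let $h\ge1$ and let $\cA$ be an algebra. The following are equivalent.
\begin{enumerate}
\item[1.] $\cA$ is $h$-finite.
\item[2.] \eqref{star} holds for every non-degenerate $R$ of depth at most $h$.
\item[3.] $dom^{\cA}(R)\subseteq Inv^{\cA}(\cR)$ for every non-degenerate $R$ of
inversion height at most $h$.
\item[4.] Any two equivalent expressions of inversion height at most $h$ agree on
the intersection of their $\cA$-domains.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{\textbf{1 $\Longrightarrow$ 2:}} Apply Proposition \ref{prop:red}, and
then Proposition \ref{prop:any} to the system $\cS_R$.

\underline{\textbf{2 $\Longrightarrow$ 3 and 4:}} The depth is at most the height,
and equivalent expressions can be evaluated by the same $\cR$.

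For the remaining implications, let $P,Q$ be $h\times h$ matrices of distinct
variables, and let $\ua$ be a point with $P(\ua)Q(\ua)=I_h$.

\underline{\textbf{3 $\Longrightarrow$ 1:}} The expression $R_h$ is defined at
$\ua$. By \eqref{eq:generic}, $P(\ua)$ is invertible, so $Q(\ua)P(\ua)=I_h$.

\underline{\textbf{4 $\Longrightarrow$ 1:}} The expression
$\sigma(PQ,Pe_j,e_i^TQ,\delta_{ij})$ is non-degenerate and computes the $(i,j)$
entry of $I_h-Q(PQ)^{-1}P$. It is thus equivalent to $0$. It is defined at $\ua$,
where its value is the $(i,j)$ entry of $I_h-Q(\ua)P(\ua)$. So this matrix is zero.
\end{proof}

\begin{remark}
For each $h$ there are algebras that are $h$-finite but not $(h+1)$-finite
\cite{Co66}. So each additional level of nested inversion requires strictly more
of the algebra. Over an $h$-finite algebra, \eqref{star} holds for expressions
with fewer than $2^h$ inversion signs, and by Subsection \ref{ss:ex} it can fail
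with $(4^{h+1}-1)/3$ signs. The finiteness needed for $N$ signs therefore has
order $\log N$. We have not determined the best constant in this estimate.
\end{remark}

\section{Domains of NC Rational Functions}\label{sec3}

Let $\cA$ be an arbitrary algebra and $\ua\in\cA^d$. The values at $\ua$ of the
non-degenerate expressions defined there form a subalgebra $\cD(\ua)$ of $\cA$.
Let $\cJ(\ua)$ be the smallest ideal of $\cD(\ua)$ with stably finite quotient.
Let $\pi:\cD(\ua)\to\cE(\ua)=\cD(\ua)/\cJ(\ua)$ be the quotient map. None of
these objects depends on a choice of function.

\begin{theorem}\label{thm:domain}
Let $\cR$ be a minimal realization of $\fR$ centred at a point of $dom_s(\fR)$.
Put $\cE=\cE(\ua)$ and $\ub=\pi(\ua)$. Then:
\begin{enumerate}
\item[1.] $\ua\in dom^{\cA}(\fR)$ if and only if $\ub\in Inv^{\cE}(\cR)$.
\item[2.] In that case
\[
\{R^{\cA}(\ua):R\in\fR,\ \ua\in dom^{\cA}(R)\}
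=\{y\in\cD(\ua):I_s\otimes\pi(y)=\cR^{\cE}(I_s\otimes\ub)\}.
\]
\end{enumerate}
In particular, equivalent expressions always agree at $\ua$ if and only if
$\cD(\ua)$ is stably finite.
\end{theorem}

\begin{proof}
Write $\cD=\cD(\ua)$ and $\cJ=\cJ(\ua)$.

$\bullet$ Let $R\in\fR$ be defined at $\ua$. Its subexpressions are
non-degenerate, so all inverses taken in $R$ lie in $\cD$. Hence $R$ is defined
at $\ub$, with value $\pi(R^{\cA}(\ua))$. Since $\cE$ is stably finite, Theorem
\ref{thm:finite} gives the forward implication in part 1 and the inclusion
$\subseteq$ in part 2.

$\bullet$ For the converse statements, consider the subalgebra
\[
\Gamma=\{(f,R^{\cA}(\ua)):f\in\FF,\ R\in f,\ \ua\in dom^{\cA}(R)\}
\subseteq\FF\times\cD.
\]
It contains the pairs $(x_k,\fa_k)$, and
\begin{equation}\label{eq:inv}
(f,1)\in\Gamma,\ f\ne0\quad\Longrightarrow\quad(f^{-1},1)\in\Gamma.
\end{equation}
Its second projection is $\cD$. Its first projection is the algebra $\cO$ of all
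functions whose $\cA$-domain contains $\ua$. Define the ideals
\[
\cI=\{f:(f,0)\in\Gamma\}\subseteq\cO,\qquad
\cJ_0=\{y:(0,y)\in\Gamma\}\subseteq\cD.
\]
Then $\Gamma$ induces an isomorphism
\begin{equation}\label{eq:iso}
\cO/\cI\cong\cD/\cJ_0,\qquad x_k+\cI\mapsto\fa_k+\cJ_0.
\end{equation}
The values at $\ua$ of the expressions of any $f\in\cO$ form one coset of
$\cJ_0$. An expression equivalent to $0$ vanishes at $\ub$, so
$\cJ_0\subseteq\cJ$. It remains to prove that $\cJ_0=\cJ$, and that
$\ub\in Inv^{\cE}(\cR)$ implies $\fR\in\cO$.

$\bullet$ Suppose that $(0,1)\in\Gamma$. Then $\cJ_0=\cJ=\cD$. Also
$(1,0)\in\Gamma$, so $(f,1)\in\Gamma$ for every $f\in\cO$. By \eqref{eq:inv},
$\cO$ is a skew field containing the variables. Hence $\cO=\FF$, and we are done.

$\bullet$ Suppose that $(0,1)\notin\Gamma$. For $f\in\cI$ we have
$(1+f,1)\in\Gamma$, so $1+f\ne0$. By \eqref{eq:inv}, $1+f$ is a unit of $\cO$.
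Thus $\cI$ lies in the Jacobson radical of $\cO$. Consequently, a square matrix
over $\cO$ that is invertible modulo $\cI$ is invertible over $\cO$.

Let $P,Q$ be square matrices over $\cO$ with $PQ\equiv I$ modulo $\cI$. Then $PQ$
is invertible over $\cO$. Since $\cO$ is a subalgebra of a skew field, $P$ is
invertible over $\cO$, and so $QP\equiv I$. Thus $\cO/\cI$ is stably finite. By
\eqref{eq:iso} and the minimality of $\cJ$, we get $\cJ_0=\cJ$.

Finally, let $\ub\in Inv^{\cE}(\cR)$. Take any $R\in\fR$ and write
$\cS_R=(\delta,c,\Lambda,b)$. By Proposition \ref{prop:any}, $\Lambda(\ub)$ is
invertible over $\cE\cong\cO/\cI$. So $\Lambda(\ul x)$ is invertible over $\cO$.
Proposition \ref{prop:red} gives
$\fR=\delta+c\Lambda(\ul x)^{-1}b(\ul x)\in\cO$.
\end{proof}

\begin{cor}\label{cor:sf}
If $\cA$ is stably finite, then $\cD(\ua)$ is the division closure of $\ua$, and
\[
dom^{\cA}(\fR)=\{\ua\in\cA^d:\ua\in Inv^{\cD(\ua)}(\cR)\}.
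\]
\end{cor}

\begin{proof}
We may assume $\cA\neq0$. If $R$ is non-degenerate and $R^{\cA}(\ua)$ is
invertible, then $R$ is not equivalent to $0$, by Theorem \ref{thm:finite}. So
$R^{-1}$ is non-degenerate, and $\cD(\ua)$ is division closed. It is clearly
contained in the division closure. It is stably finite, so $\cJ(\ua)=0$.
\end{proof}

Subalgebras of $\KK^{n\times n}$ are rationally closed. Hence the corollary
includes the equality of matrix domains proved in \cite{PV2}. Theorem
\ref{thm:domain} also gives explicit answers over $B(\ell^2)$, where Theorem
\ref{I1} does not apply.

\begin{example}
Let $\KK=\CC$, let $S$ be the unilateral shift and let $\ua=(S,S^*)$. Then
\[
\ua\in dom^{B(\ell^2)}(\fR)\iff(z,\bar z)\in dom_1(\fR)\text{ for all }|z|=1.
\]
Indeed, $\fb=\pi(S)$ is invertible with inverse $\pi(S^*)$, so $\cE(\ua)$ is
commutative. Let $\Lambda$ be the pencil of $\cS_R$, where $R\in\fR$, and put
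$p(z)=\det\Lambda(z,z^{-1})$. The left side says that $p(\fb)$ is invertible, and
the right side says that $p$ has no zero on the unit circle. The first condition
implies the second, because the Toeplitz symbol map on $\cD(\ua)$ factors through
$\cE(\ua)$. The second implies the first, because $\cD(\ua)$ contains
$(S-\lambda)^{-1}$ for $|\lambda|>1$ and $(1-\lambda S^*)^{-1}$ for $|\lambda|<1$.

At the other extreme, let $\ua=(S_1,S_2,S_1^*,S_2^*)$, where $S_1,S_2$ are
isometries with $S_1S_1^*+S_2S_2^*=1$. The row $[S_1\ \ S_2]$ is invertible over
$\cD(\ua)$, so $\cE(\ua)=0$ by \eqref{eq:cancel}. Every function of four
variables is then defined at $\ua$, and its expressions take every value in
$\cD(\ua)$.
\end{example}

\section{Domains over Operator Algebras}\label{sec4}

We say that minimal realizations are \textbf{exact over $\cA$} if
$dom^{\cA}(\fR)=Inv^{\cA}(\cR)$ for every function $\fR$, in any number of
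variables, and every minimal realization $\cR$ of $\fR$.

\begin{proposition}\label{prop:crit}
Minimal realizations are exact over $\cA$ if and only if $\cA$ is stably finite
and every division closed subalgebra of $\cA$ is rationally closed.
\end{proposition}

\begin{proof}
Sufficiency follows from Corollary \ref{cor:sf}. Conversely, exactness implies
stable finiteness by Theorem \ref{thm:finite}. Let an $h\times h$ matrix over a
division closed subalgebra $\cD$ be invertible over $\cA$, and let $\ua$ be the
tuple of its entries. By \eqref{eq:generic} and exactness,
$\ua\in dom^{\cA}(\fR_h)$. By Corollary \ref{cor:sf} and \eqref{eq:generic}, the
matrix is invertible over $\cD(\ua)\subseteq\cD$.
\end{proof}

The first condition in the next lemma is a scalar version of a condition of
Goodearl and Menal \cite{GM}.

\begin{lemma}\label{lem:closed}
Every division closed subalgebra $\cD$ of $\cA$ is rationally closed in each of
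the following cases.
\begin{enumerate}
\item[1.] For all $y,z\in\cA$ there is $t\in\KK$ such that $y+t$ and $1+tz$ are
invertible.
\item[2.] $\cA=\cC\times\cB$, with $\cC$ commutative and $\cB$ finite dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\in\cD^{m\times m}$ be invertible over $\cA$.

1. We use induction on $m$, the case $m=1$ being the hypothesis on $\cD$. Put
$z=(P^{-1})_{11}$ and choose $t$ with $P_{11}+t$ and $1+tz$ invertible. The
matrix $U=I+te_1e_1^TP^{-1}$ is upper triangular with diagonal
$(1+tz,1,\ldots,1)$. So $P_t=UP=P+te_1e_1^T$ is invertible over $\cA$. Its
$(1,1)$ entry is invertible in $\cD$. The Schur complement of this entry is a
matrix over $\cD$ that is invertible over $\cA$, hence over $\cD$ by induction.
Thus $P_t$ is invertible over $\cD$.

Now $U^{-1}=PP_t^{-1}$ is a triangular matrix over $\cD$. Its diagonal entries
are invertible in $\cA$, hence in $\cD$. So $U$ has entries in $\cD$, and so does
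$P^{-1}=P_t^{-1}U$.

2. Let $\cD_1\subseteq\cC$ and $\cD_2\subseteq\cB$ be the projections of $\cD$,
and write $P=(P_1,P_2)$. The algebra $\cD$ is the fibre product of $\cD_1$ and
$\cD_2$ over a common quotient $\cD_0$, which is commutative. Since $\cB$ is
finite dimensional, $P_2$ is invertible over $\cD_2$. Hence the image of
$\det P_1$ in $\cD_0$ is a unit. Units lift along surjections of finite
dimensional algebras, so $(\det P_1,w)\in\cD$ for some unit $w$ of $\cD_2$. This
pair is invertible in $\cA$, hence in $\cD$. Thus $P_1$ is invertible over
$\cD_1$. The inverses of $P_1$ and $P_2$ agree over $\cD_0$, so together they
form an inverse of $P$ over $\cD$.
\end{proof}

From now on $\KK=\CC$.

\subsection{Unbounded operators}
Let $\cM$ be a von Neumann algebra with a faithful normal tracial state $\tau$,
and let $L^0(\cM)$ be the algebra of closed densely defined operators affiliated
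with $\cM$. We use the following standard facts; see \cite[Chapter 8]{Lu}. The
algebra $L^0(\cM)$ is stably finite, and an element is invertible if and only if
its kernel projection is zero. Its principal right ideals are the ideals
$pL^0(\cM)$, with $p\in\cM$ a projection, and the dimension $\tau(p)$ is additive
on direct sums of such ideals.

\begin{theorem}\label{thm:aff}
Every division closed subalgebra of $L^0(\cM)$ is rationally closed, and minimal
realizations are exact over $L^0(\cM)$.
\end{theorem}

\begin{proof}
For $y\in L^0(\cM)$, let $p_\lambda$ be the kernel projection of $y-\lambda$. The
right ideals $p_\lambda L^0(\cM)$ are the eigenspaces of left multiplication by
$y$. They are independent, so $\sum_\lambda\tau(p_\lambda)\le1$. Hence
$y-\lambda$ is invertible for all but countably many $\lambda$. Condition 1 of
Lemma \ref{lem:closed} therefore holds, and Proposition \ref{prop:crit} applies.
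\end{proof}

\begin{remark}
No invariance under the adjoint is assumed here. So the division closure and the
rational closure considered in \cite{MSY} coincide for every tuple of affiliated
operators. The proof works for subalgebras over any uncountable subfield $k$ of
$\CC$. For such $k$ it gives a positive answer to Linnell's question
\cite[Section 4]{Li} whether the two closures of $(kG)^{n\times n}$, in the
matrices of operators affiliated with a group $G$, are equal.
\end{remark}

\subsection{Bounded operators}
Let $P=\left[\begin{smallmatrix}x_1&x_2\\x_3&x_4\end{smallmatrix}\right]$ and
$\fR_2=(P^{-1})_{11}$, and consider the compact set
\[
\cU=\{\uX\in(\CC^{2\times2})^4:P(\uX)\text{ is a unitary }4\times4\text{ matrix}\}.
\]
By \eqref{eq:generic} and Corollary \ref{cor:sf}, $\cU\subseteq dom_2(\fR_2)$.
Vol\v{c}i\v{c} \cite[Example 3.13]{V17} showed, using matrices of unbounded size,
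that such a function has no expression defined on its whole domain. The
obstruction below lives on $2\times2$ matrices.

\begin{proposition}\label{prop:top}
If $R$ is an expression with $\cU\subseteq dom_2(R)$, then
$(\lambda,0,0,1)\in dom_1(R)$ for all $|\lambda|\le1$. In particular, no
expression of $\fR_2$ is defined on all of $\cU$.
\end{proposition}

\begin{proof}
We use induction on $R$, and only the case $R=R_1^{-1}$ needs an argument. By
induction, $\varphi(\lambda)=R_1(\lambda,0,0,1)$ is a rational function without
poles in the closed unit disc. We must show that it has no zeros there. Note that
$R_1$ is a continuous map from $\cU$ to $GL_2(\CC)$.

$\bullet$ For $q\in SU(2)$ put $\uX(q)=(q,0,0,I_2)\in\cU$. Diagonalizing $q$
gives $R_1(\uX(q))=\varphi(q)$. Hence $\varphi$ has no zeros on the unit circle.
Let $k$ be its number of zeros in the open disc, counted with multiplicity. As a
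map $SU(2)\to GL_2(\CC)$, the factor $q\mapsto q-\mu$ is homotopic to
$q\mapsto q$ if $|\mu|<1$, and to a constant if $|\mu|>1$. Factoring $\varphi$,
we see that $q\mapsto R_1(\uX(q))$ is homotopic to $q\mapsto q^k$. Its class in
$\pi_3(GL_2(\CC))\cong\mathbb Z$ is $k$.

$\bullet$ Conjugate $P(\uX(q))=q\oplus I_2$ by the permutation matrix that
exchanges the second and third coordinates. The result is $P(\uX'(q))$, where
\[
\uX'(q)=\big(\diag(q_{11},1),\ \diag(q_{12},0),\ \diag(q_{21},0),\ \diag(q_{22},1)\big).
\]
Since $U(4)$ is connected, the maps $\uX,\uX':SU(2)\to\cU$ are homotopic. The
matrices in $\uX'(q)$ are diagonal, so $R_1(\uX'(q))$ is diagonal too. A map from
$SU(2)=S^3$ to $(\CC\setminus\{0\})^2$ is null-homotopic. Therefore $k=0$.

$\bullet$ Finally, $P$ is singular at $(0,0,0,1)$. By \eqref{eq:generic} and
Theorem \ref{thm:finite}, no expression of $\fR_2$ is defined at this point.
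\end{proof}

Thus minimal realizations are not exact over $C(\cU,\CC^{2\times2})$, although
they are exact over $C(\cU)$ and over $\CC^{2\times2}$.

\begin{theorem}\label{thm:vN}
Minimal realizations are exact over a von Neumann algebra $\cM$ if and only if
$\cM$ is the direct sum of an abelian algebra and a finite dimensional algebra.
For every other $\cM$, exactness already fails for $\fR_2$.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma \ref{lem:closed} and Proposition \ref{prop:crit}.
Suppose that $\cM$ is not of this form. Removing its largest abelian summand
leaves an infinite dimensional summand $\cM_0$ with no abelian summand.

$\bullet$ We claim that $\cM_0$ contains infinitely many mutually orthogonal
copies of $\CC^{2\times2}$. If $e,f$ are orthogonal projections with
$e\cM_0f\neq0$, then polar decomposition gives a copy of $\CC^{2\times2}$ under
$e+f$. If the centre of $\cM_0$ is infinite dimensional, take infinitely many
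orthogonal nonzero central projections. Under each of them there is such a pair
$e,f$, since the corresponding summand is not abelian. Otherwise $\cM_0$ has an
infinite dimensional factor as a summand. This factor contains orthogonal nonzero
projections $p_1,p_2,\ldots$, and we use the pairs $p_{2n-1},p_{2n}$.

$\bullet$ We obtain an injective $*$-homomorphism
$\rho:\ell^\infty(\mathbb N,\CC^{2\times2})\to\cM$. Put $p=\rho(1)$ and choose a
dense sequence $(\uX^{(n)})$ in $\cU$. Evaluation along this sequence, followed
by $\rho$, embeds $C(\cU,\CC^{2\times2})$ in $p\cM p$. Let $\cB$ be the sum of its
image and $\CC(1-p)$. This is a unital $C^*$-subalgebra of $\cM$. It contains
\[
\fa_k=\rho\big((X_k^{(n)})_n\big)+t_k(1-p),\qquad(t_1,\ldots,t_4)=(1,0,0,1).
\]
The matrix $P(\ua)$ is unitary, so $\ua\in Inv^{\cM}(\cR)$ for every minimal
realization $\cR$ of $\fR_2$.

Suppose that some $R\in\fR_2$ is defined at $\ua$. Unital $C^*$-subalgebras are
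division closed, so $\ua\in dom^{\cB}(R)$. For each $\uX\in\cU$ there is a unital
homomorphism $\cB\to\CC^{2\times2}$ sending $\ua$ to $\uX$. Hence
$\cU\subseteq dom_2(R)$, which contradicts Proposition \ref{prop:top}.
\end{proof}

\begin{remark}
The failure disappears at hermitian points. Let $\cA$ be a stably finite
$C^*$-algebra and let all $\fa_k$ be self-adjoint, so that $\cD(\ua)$ is a
$*$-subalgebra. If a matrix $T$ over $\cD(\ua)$ is invertible over $\cA$, then
all pivots in the Gaussian elimination of $T^*T$ are positive and invertible.
Hence $T^{-1}=(T^*T)^{-1}T^*$ has entries in $\cD(\ua)$. By Corollary
\ref{cor:sf}, $\ua\in dom^{\cA}(\fR)$ if and only if $\ua\in Inv^{\cA}(\cR)$.
Compare \cite[Proposition 2.1]{V21} for hermitian matrices.
\end{remark}

\end{document}
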